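\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\exc}{\rightsquigarrow}

\title{Connective constant for a weighted self-avoiding walk:\\ a proof without bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Glazman's formula for the connective constant of the self-avoiding walk with integrable weights on a rhombic lattice of angle $\theta\in[\frac{\pi}{3},\frac{2\pi}{3}]$. The boundary identity for the parafermionic observable is used twice. In a slit plane it shows at once that the critical partition function is infinite. In a box it bounds the weight of walks from boundary to boundary, and cutting a walk along a suitably shifted grid then gives subexponential growth. No strips, bridges or Hammersley--Welsh decomposition are needed. The case $\theta=\frac{\pi}{3}$ contains the theorem of Duminil-Copin and Smirnov on the honeycomb lattice.
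\end{abstract}

\section{Introduction}

The self-avoiding walk goes back to the work of Orr and Flory on polymers~\cite{O,F}. Its exponential growth rate, the connective constant, is known exactly in very few cases. For the honeycomb lattice, Nienhuis~\cite{N82} predicted the value $\sqrt{2+\sqrt2}$, and Duminil-Copin and Smirnov~\cite{DS} proved it. Glazman~\cite{G} extended their theorem to a one-parameter family of weighted walks on $\mathbb Z^2$. Both proofs start from a local identity for the parafermionic observable and continue with a study of bridges, that is, of walks crossing a strip. In this note we replace the whole study of bridges by two short arguments.

Fix $\theta\in[\frac\pi3,\frac{2\pi}3]$ and cut the plane by two families of parallel lines into rhombi with unit sides and angles $\theta$ and $\pi-\theta$. The midpoints of the sides are called \emph{mid-edges}. A \emph{step} joins two mid-edges of one rhombus. It is a \emph{$\theta$-arc} or a \emph{$(\pi-\theta)$-arc} if it goes around a corner with that angle, and it is \emph{straight} if it joins opposite sides. A \emph{walk} is a finite path of steps such that no mid-edge is visited twice, consecutive steps lie in different rhombi, and every rhombus is in one of the following states:
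\begin{center}
\begin{tabular}{l|c@{\qquad\qquad}l|c}
state & weight & state & weight\\ \hline
empty & $1$ & one straight step & $v$\\
one $\theta$-arc & $u_1$ & two $\theta$-arcs & $w_1$\\
one $(\pi-\theta)$-arc & $u_2$ & two $(\pi-\theta)$-arcs & $w_2$
\end{tabular}
\end{center}
The weight $\omega(\gamma)$ of a walk is the product of the weights of all rhombi, and its length $|\gamma|$ is its number of steps. Fix a mid-edge $0$ and, summing over walks that start there, put
\[
c_n=\sum_{|\gamma|=n}\omega(\gamma),\qquad \tilde c_n=\frac{c_n}{u_1^n}.
\]
These sums do not depend on the choice of $0$, because translations and reflections in the diagonals of the rhombi preserve the weights and together act transitively on mid-edges.

We prove the main result of~\cite{G}, followed by its variant for other notions of length.

\begin{theorem}[{\cite[Theorem 1.1]{G}}]\label{th_main}
Let $\theta\in[\frac\pi3,\frac{2\pi}3]$, put $D=\sin(\frac{5\pi}{4}+\frac{3\theta}{8})\sin(\frac{5\pi}{8}-\frac{3\theta}{8})$, and take
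\begin{equation}\label{eq_weights}
\begin{aligned}
u_1&=\tfrac1D\sin(\tfrac{5\pi}{4})\sin(\tfrac{5\pi}{8}+\tfrac{3\theta}{8}), &
w_1&=\tfrac1D\sin(\tfrac{5\pi}{8}+\tfrac{3\theta}{8})\sin(\tfrac{5\pi}{4}-\tfrac{3\theta}{8}),\\
u_2&=\tfrac1D\sin(\tfrac{5\pi}{4})\sin(\tfrac{3\theta}{8}), &
w_2&=\tfrac1D\sin(\tfrac{15\pi}{8}+\tfrac{3\theta}{8})\sin(-\tfrac{3\theta}{8}),\\
v&=\tfrac1D\sin(\tfrac{5\pi}{8}+\tfrac{3\theta}{8})\sin(-\tfrac{3\theta}{8}).
\end{aligned}
\end{equation}
Then $\sqrt[n]{\tilde c_n}$ converges to $1/u_1$. Equivalently, $\sqrt[n]{c_n}\to1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{G}}]\label{th_length}
Give length $1$ to a $\theta$-arc, and fix arbitrary positive integer lengths for a $(\pi-\theta)$-arc and for a straight step. Theorem~\ref{th_main} also holds when $|\gamma|$ is the sum of the lengths of the steps of~$\gamma$.
\end{theorem}

The weights~\eqref{eq_weights} are Nienhuis's solution of the Yang--Baxter equation~\cite{N90}. The parafermionic observable is due to Smirnov~\cite{S}, and its local identity for these weights is due to Ikhlef and Cardy~\cite{IC}; see also~\cite{G}. We reprove that identity in full and claim no novelty for it. The honeycomb argument of~\cite{DS} was reworked by Klazar~\cite{K}. Finer estimates on bridges, which we do not use, can be found in~\cite{GM,KP}.

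Each of our two arguments has an ancestor. Choosing a slit domain in order to make the boundary terms change sign is an idea of Duminil-Copin~\cite{D}, who proved in this way that critical FK percolation has infinite susceptibility for $1\le q\le3$. He also remarked there that related arguments apply to the loop $O(n)$ model on the honeycomb lattice. Choosing the best of several shifted grids is the shifting technique of Baker~\cite{B} and of Hochbaum and Maass~\cite{HM} from the theory of approximation algorithms. We have not seen it used as a substitute for the Hammersley--Welsh decomposition~\cite{HW}.

\section{The honeycomb case and an outline of the proof}

When $\theta=\frac\pi3$, the weights are $u_1=1/\sqrt{2+\sqrt2}$, $u_2=v=w_1=u_1^2$ and $w_2=0$. The short diagonals cut the rhombi into equilateral triangles, and a walk of nonzero weight becomes a self-avoiding walk on the dual honeycomb lattice, with weight $u_1$ per vertex. As explained in~\cite{G}, Theorem~\ref{th_length} with lengths $1,2,2$ is then the theorem of~\cite{DS}.

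The proof is the same for all $\theta$. Here is how it compares with~\cite{DS,G}.

\smallskip
--- Lemma~\ref{lem_boundary} says that the numbers $\omega(\gamma)e^{\frac{3i}8W(\gamma)}$, where $W$ is the winding, add up to $1$ over the walks from a given boundary point of a domain to the rest of its boundary. This step is common to all three proofs.

\smallskip
--- Lemma~\ref{lem_lower} gives the lower bound. In a slit plane, none of these numbers has a positive real part, so the series cannot converge absolutely. This replaces the passage to an infinite strip, the splitting of an arc into two bridges, and the quadratic recursion for the weight of bridges.

\smallskip
--- Lemma~\ref{lem_upper} gives the upper bound. A walk of $n$ steps crosses some grid of mesh $L$ at most $n/L$ times, and each piece between two crossings contributes a factor of at most $3$. So the growth rate is at most $3^{1/L}$ for every $L$. This replaces the Hammersley--Welsh decomposition.

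\smallskip
In deducing Theorem~\ref{th_main} from Lemma~\ref{lem_boundary}, the only comparison of weights comes from cutting walks at mid-edges. The pieces never have to be modified at their ends.

\section{Integrable weights and the parafermionic identity}

From now on the weights are given by~\eqref{eq_weights}. Put
\[
p=\tfrac38\theta,\qquad q=\tfrac38(\pi-\theta),\qquad \zeta=e^{3\pi i/4}.
\]
The next lemma lists all that we need about the weights. It is checked in the Appendix.

\begin{lemma}\label{lem_weights}
The weights satisfy $u_1,u_2,v>0$, $0\le w_1\le u_1^2$, $0\le w_2\le u_2^2$, and
\begin{align}
1&=u_1e^{ip}+u_2e^{-iq}+v,\label{eq_a}\\
w_1&=u_1e^{-ip}+v\zeta,\label{eq_b}\\
w_2&=u_2e^{iq}+v\bar\zeta.\label{eq_c}
\end{align}
\end{lemma}

If a walk $\gamma$ is cut at mid-edges into walks $\gamma_1,\dots,\gamma_k$, the inequalities $w_j\le u_j^2$ give
\begin{equation}\label{eq_cut}
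\omega(\gamma)\le\omega(\gamma_1)\cdots\omega(\gamma_k).
\end{equation}

We draw each step as a smooth simple curve inside its rhombus, perpendicular to the sides at both ends, so that arcs around opposite corners are disjoint. A walk is then a smooth simple curve. Its \emph{winding} $W(\gamma)$ is the total rotation of its tangent, with left turns counted positively. A $\theta$-arc contributes $\pm\theta$, a $(\pi-\theta)$-arc contributes $\pm(\pi-\theta)$, and a straight step contributes~$0$.

The only outside result we use is Hopf's Umlaufsatz~\cite{H}: a simple closed piecewise smooth curve without cusps has winding $2\pi$ if it runs counterclockwise and $-2\pi$ if it runs clockwise, the turns at its corners being included.

Let $\Omega$ be a finite or infinite union of rhombi, and let $\partial\Omega$ be the set of mid-edges that belong to exactly one rhombus of $\Omega$. A walk is \emph{in $\Omega$} if all its steps lie in rhombi of $\Omega$.

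\begin{lemma}\label{lem_boundary}
Let $a\in\partial\Omega$ be joined to infinity by a curve that meets $\Omega$ only at $a$. If the walks in $\Omega$ starting at $a$ have finite total weight, then
\begin{equation}\label{eq_boundary}
\sum_{\gamma:\,a\to\partial\Omega\setminus\{a\}}\omega(\gamma)\,e^{\frac{3i}{8}W(\gamma)}=1,
\end{equation}
where the sum is over walks in $\Omega$.
\end{lemma}

\begin{proof}
For a walk $\gamma$ in $\Omega$ starting at $a$, write $\varphi(\gamma)=\omega(\gamma)e^{\frac{3i}8W(\gamma)}$. Say that $\gamma$ \emph{leaves} a rhombus $r$ if its last step lies in $r$, and that it \emph{faces} $r$ if it ends at a mid-edge of $r$ but does not leave $r$. We claim that for every rhombus $r$ of $\Omega$,
\begin{equation}\label{eq_local}
\sum_{\gamma\text{ faces }r}\varphi(\gamma)=\sum_{\gamma\text{ leaves }r}\varphi(\gamma).
\end{equation}
(This is the local identity for the parafermionic observable of spin $\frac58$.) Granting the claim, sum it over $r$; the sums converge absolutely. A walk that does not end on $\partial\Omega$ appears once on each side and cancels. The walk with no steps appears only on the left, and the other walks ending on $\partial\Omega$ appear only on the right, once each. This is~\eqref{eq_boundary}.

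To prove~\eqref{eq_local}, take a walk that faces or leaves $r$, and let $\eta$ be its initial part, up to its first visit to a mid-edge $z_0$ of $r$. Let $z_1$, $z_2$, $z_3$ be the mid-edges of $r$ joined to $z_0$ by a $\theta$-arc, a $(\pi-\theta)$-arc and a straight step, respectively. We may assume that the step $z_0z_1$ turns left; otherwise all windings below change sign and the equations are conjugated. The steps $z_0z_1$ and $z_3z_2$ then have winding $\theta$, and the steps $z_0z_2$ and $z_3z_1$ have winding $\theta-\pi$.

Since $r$ has only four mid-edges, after $\eta$ the walk makes at most one \emph{excursion}, that is, a sequence of steps outside $r$ from one mid-edge of $r$ to another. Group the walks according to $\eta$ and to the unoriented excursion, if there is one. Within a group, the weights of the rhombi other than $r$ and the winding of $\eta$ give a common factor in $\varphi$. We check~\eqref{eq_local} for each group.

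Orient the excursion as $z_1\exc z_3$, $z_3\exc z_2$ or $z_1\exc z_2$, and close it into a loop by one step in $r$. In all three cases $z_0$ lies to the left of this step. On the other hand, $z_0$ lies outside the loop, since $\eta$ and the given curve join it to infinity without meeting the loop. So the loop runs clockwise and has winding $-2\pi$. Subtracting the closing step, we get
\[
W(z_1\exc z_3)=-\pi-\theta,\qquad W(z_3\exc z_2)=\theta-2\pi,\qquad W(z_1\exc z_2)=-2\pi.
\]
Reversing an excursion changes the sign of its winding. The table lists all members of the four kinds of groups, each with the weight of $r$ and the winding gained after $\eta$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ll|ll}
\text{ends of excursion}&\multicolumn{2}{c|}{\text{walks facing }r}&\multicolumn{2}{c}{\text{walks leaving }r}\\ \hline
\text{none}&z_0&(1,\ 0)&z_0z_1&(u_1,\ \theta)\\
&&&z_0z_2&(u_2,\ \theta-\pi)\\
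&&&z_0z_3&(v,\ 0)\\ \hline
z_1,z_3&z_0z_1\exc z_3&(u_1,\ -\pi)&z_0z_1\exc z_3z_2&(w_1,\ \theta-\pi)\\
&z_0z_3\exc z_1&(v,\ \theta+\pi)&&\\ \hline
z_2,z_3&z_0z_2\exc z_3&(u_2,\ \pi)&z_0z_2\exc z_3z_1&(w_2,\ \theta)\\
&z_0z_3\exc z_2&(v,\ \theta-2\pi)&&\\ \hline
z_1,z_2&z_0z_1\exc z_2&(u_1,\ \theta-2\pi)&z_0z_1\exc z_2z_3&(w_1,\ -2\pi)\\
&z_0z_2\exc z_1&(u_2,\ \theta+\pi)&z_0z_2\exc z_1z_3&(w_2,\ 2\pi)
\end{array}
\]
For the first three kinds, the required equality is~\eqref{eq_a}, \eqref{eq_b} multiplied by $e^{-iq}$, and \eqref{eq_c} multiplied by $e^{ip}$, respectively. For the fourth, the conjugates of~\eqref{eq_b} and~\eqref{eq_c} show that the two sides differ by
\[
\bar\zeta\,(w_1-u_1e^{ip})+\zeta\,(w_2-u_2e^{-iq})=v\,(\bar\zeta^2+\zeta^2)=0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{th_main} and~\ref{th_length}}

Let $Z$ be the total weight of all walks starting at $0$, and let $Z_n$ be the total weight of those with at most $n$ steps. Note that $1\le Z_n<\infty$.

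\begin{lemma}\label{lem_lower}
$Z=\infty$.
\end{lemma}

\begin{proof}
Suppose that $Z<\infty$. Remove from the lattice a half-infinite row of rhombi whose end side has midpoint $0$, and call this row the slit. Lemma~\ref{lem_boundary} applies to the union $\Omega$ of the remaining rhombi, with $a=0$.

A walk $\gamma$ in~\eqref{eq_boundary} ends on one of the two long sides of the slit. Continue it inside the slit, by one arc and then by straight steps, back to $0$. The result is a smooth simple loop, so its winding is $\pm2\pi$. The added arc turns by at most $\frac{2\pi}3$. Hence
\[
\tfrac{4\pi}3\le|W(\gamma)|\le\tfrac{8\pi}3,\qquad\text{and so}\qquad\cos\big(\tfrac38W(\gamma)\big)\le0 .
\]
The real part of~\eqref{eq_boundary} now gives $1\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_upper}
For all integers $n,L\ge1$,
\begin{equation}\label{eq_upper}
Z_n\le 2L\,(Z_{2L^2})^2\,3^{n/L}.
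\end{equation}
Consequently, $\sqrt[n]{Z_n}\to1$.
\end{lemma}

\begin{proof}
First let $\Omega$ be a \emph{box}, that is, a parallelogram of $L\times L$ rhombi, and let $a\in\partial\Omega$. Close a walk $\gamma$ in~\eqref{eq_boundary} by following the boundary of the box counterclockwise back to $a$. This gives a counterclockwise simple loop. It turns left by $\frac\pi2$ at each end of $\gamma$, and by a total angle in $[0,2\pi]$ at the corners of the box. Hence $|W(\gamma)|\le\pi$, and the real part of~\eqref{eq_boundary} gives
\begin{equation}\label{eq_box}
\sum_{\gamma:\,a\to\partial\Omega\setminus\{a\}}\omega(\gamma)\le\frac1{\cos\frac{3\pi}8}<3 .
\end{equation}

Now number the lattice lines of each of the two directions by consecutive integers. For $0\le j<L$, let $G_j$ be the union of the lines whose number is $j$ modulo $L$. Each grid $G_j$ divides the plane into boxes, and each mid-edge lies on exactly one grid. So for every walk with at most $n$ steps, some $G_j$ contains at most $n/L$ of its mid-edges, endpoints not counted.

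Fix $j$ and $k$, and consider the walks from $0$ with exactly $k$ such mid-edges on $G_j$. Cut them at these mid-edges, apply~\eqref{eq_cut}, and sum over the pieces one at a time, starting from the last. Each piece stays in one box and so has at most $2L^2$ steps. The first and the last piece therefore contribute at most $Z_{2L^2}$ each. Every other piece joins two boundary mid-edges of a box, and the preceding piece determines both its starting point and its box. By~\eqref{eq_box}, it contributes at most $3$. So these walks have total weight at most $(Z_{2L^2})^2\,3^k$. Summing over $j$ and over $k\le n/L$ gives~\eqref{eq_upper}.

It follows that $\limsup_n\sqrt[n]{Z_n}\le3^{1/L}$, and $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Fix $n\ge1$. Cut each walk into pieces of $n$ steps and a shorter remainder. By~\eqref{eq_cut}, we get $Z\le Z_n\sum_{k\ge0}c_n^k$. Lemma~\ref{lem_lower} thus forces $c_n\ge1$. So $1\le c_n\le Z_n$, and Lemma~\ref{lem_upper} gives $\sqrt[n]{c_n}\to1$.
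\end{proof}

\begin{remark}
Since $Z_m$ grows at most exponentially, taking $L$ of order $n^{1/3}$ in~\eqref{eq_upper} gives $1\le c_n\le\exp(Cn^{2/3})$. The Hammersley--Welsh method gives the better exponent $\frac12$, but the theorem does not need it.
\end{remark}

When steps have different lengths, a walk cannot always be cut at a prescribed length. To get a limit along all $n$, we adjust the length by adding a few $\theta$-arcs.

\begin{proof}[Proof of Theorem~\ref{th_length}]
Now $c_n$ refers to the new length, while $Z_n$ still counts steps. We still have $c_n\le Z_n$, so only a lower bound is needed. Let $M$ be the largest length of a step, let $n\ge M$, and put $N=2(n+M)$. Let $S$ be the total weight of walks from $0$ with length in $[N,N+M)$. Cutting a walk each time the current piece reaches length at least $N$ gives $Z\le Z_N\sum_{k\ge0} S^k$. Hence $S\ge1$.

Choose oblique coordinates $(x,y)$ in which the rhombi are unit squares with their $\theta$-corners at the top left and bottom right, and call $x+y$ the \emph{height}. Each rhombus has two lower mid-edges of equal height and two upper ones, higher by $1$. Each mid-edge $z$ is an upper mid-edge of exactly one rhombus $r(z)$, and a $\theta$-arc in $r(z)$ joins $z$ to a lower one. Iterating gives a descending staircase of $\theta$-arcs from $z$.

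Call a walk starting at $z$ \emph{free} if it has no mid-edge lower than $z$, has no step in $r(z)$, and has length in $(n-M,n]$. Such a walk uses no rhombus of the staircase. If its length is $n-j$, putting $j$ steps of the staircase in front of it gives a walk of length $n$ and multiplies the weight by $u_1^j$. So the free walks from $z$ have total weight at most $Kc_n$, where $K=\sum_{j=0}^{M-1}u_1^{-j}$.

Let $\gamma$ be a walk counted in $S$. A lowest mid-edge $z$ of $\gamma$ splits it into two walks starting at $z$, one of which has length at least $n+M$. A step of this part in $r(z)$ must join the two upper mid-edges, so it can only be the first step. Remove that step if it is present. What remains has length at least $n$, and its longest initial part of length at most $n$ is free.

Thus $\gamma$ or its reversal can be cut into three walks, of which the middle one is free and the other two have at most $N+M$ steps. Count walks up to translation, allowing for two orientations and two translation classes of starting mid-edges. By~\eqref{eq_cut},
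\[
1\le S\le 4K\,(Z_{2n+3M})^2\,c_n .
\]
Lemma~\ref{lem_upper} now gives $\liminf_n\sqrt[n]{c_n}\ge1$.
\end{proof}

\appendix
\section{Appendix}

\subsection*{Computations for Lemma~\ref{lem_weights}}

We have $p+q=\frac{3\pi}8$ and $p,q\in[\frac\pi8,\frac\pi4]$. With $t=-D=\sin(\frac\pi4+p)\sin(\frac\pi4+q)>0$, the weights~\eqref{eq_weights} read
\begin{gather*}
tu_1=\sin\tfrac\pi4\,\sin q,\qquad tu_2=\sin\tfrac\pi4\,\sin p,\qquad tv=\sin p\,\sin q,\\
tw_1=\sin(\tfrac\pi4-p)\sin q,\qquad tw_2=\sin(\tfrac\pi4-q)\sin p .
\end{gather*}
So $u_1,u_2,v>0$ and $w_1,w_2\ge0$. Also $u_1\sin p=u_2\sin q=v\sin\frac\pi4$, which gives the imaginary parts of \eqref{eq_a}--\eqref{eq_c}.

For the real part of~\eqref{eq_a}, use the identity
\[
\sin(\alpha+p)\sin(\alpha+q)=\sin p\sin q+\sin\alpha\sin(\alpha+p+q)
\]
with $\alpha=\frac\pi4$. Since $\sin\frac{5\pi}8=\sin(p+q)$, it gives
\[
t=\sin p\sin q+\sin\tfrac\pi4\,\sin(p+q)=t\,(v+u_1\cos p+u_2\cos q).
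\]
The real part of~\eqref{eq_b} is the subtraction formula for $\sin(\frac\pi4-p)$, multiplied by $t^{-1}\sin q$.

Finally, $2\sin(\frac\pi4-p)\sin(\frac\pi4+p)=\cos2p=\sin(2q-\frac\pi4)$ and $0\le2q-\frac\pi4\le q\le\frac\pi4$. Hence
\[
\frac{w_1}{u_1^2}=\frac{\sin(2q-\frac\pi4)}{\sin q}\,\sin(\tfrac\pi4+q)\le1 .
\]
Exchanging $p$ and $q$ gives the real part of~\eqref{eq_c} and the inequality $w_2\le u_2^2$. \qed

\begin{thebibliography}{99}

\bibitem{B} B.~S.~Baker, Approximation algorithms for NP-complete problems on planar graphs, \emph{J. ACM} \textbf{41} (1994), 153--180.

\bibitem{D} H.~Duminil-Copin, Divergence of the correlation length for critical planar FK percolation with $1\le q\le4$ via parafermionic observables, \emph{J. Phys. A} \textbf{45} (2012), 494013. arXiv:1208.3787.

\bibitem{DS} H.~Duminil-Copin and S.~Smirnov, The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$, \emph{Ann. of Math.} \textbf{175} (2012), 1653--1665.

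\bibitem{F} P.~J.~Flory, \emph{Principles of Polymer Chemistry}, Cornell University Press, 1953.

\bibitem{G} A.~Glazman, Connective constant for a weighted self-avoiding walk on $\mathbb Z^2$, \emph{Electron. Commun. Probab.} \textbf{20} (2015), no.~86. arXiv:1402.5376.

\bibitem{GM} A.~Glazman and I.~Manolescu, Self-avoiding walk on $\mathbb Z^2$ with Yang--Baxter weights: universality of critical fugacity and 2-point function, arXiv:1708.00395.

\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math. Oxford} (2) \textbf{13} (1962), 108--110.

\bibitem{HM} D.~S.~Hochbaum and W.~Maass, Approximation schemes for covering and packing problems in image processing and VLSI, \emph{J. ACM} \textbf{32} (1985), 130--136.

\bibitem{H} H.~Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, \emph{Compositio Math.} \textbf{2} (1935), 50--62.

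\bibitem{IC} Y.~Ikhlef and J.~Cardy, Discretely holomorphic parafermions and integrable loop models, \emph{J. Phys. A} \textbf{42} (2009), 102001.

\bibitem{K} M.~Klazar, On the theorem of Duminil-Copin and Smirnov about the number of self-avoiding walks in the hexagonal lattice, arXiv:1102.5733.

\bibitem{KP} D.~Krachun and C.~Panagiotis, Quantitative sub-ballisticity of self-avoiding walk on the hexagonal lattice, arXiv:2310.17299.

\bibitem{N82} B.~Nienhuis, Exact critical point and critical exponents of $O(n)$ models in two dimensions, \emph{Phys. Rev. Lett.} \textbf{49} (1982), 1062--1065.

\bibitem{N90} B.~Nienhuis, Critical and multicritical $O(n)$ models, \emph{Physica A} \textbf{163} (1990), 152--157.

\bibitem{O} W.~J.~C.~Orr, Statistical treatment of polymer solutions at infinite dilution, \emph{Trans. Faraday Soc.} \textbf{43} (1947), 12--27.

\bibitem{S} S.~Smirnov, Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model, \emph{Ann. of Math.} \textbf{172} (2010), 1435--1467.

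\end{thebibliography}

\end{document}
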